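# Nondegenerate reductions of the Volterra lattice are finite-gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an algebraic constraint of any order which is compatible with the Volterra lattice and has a nondegenerate constant solution is finite-gap. In the absence of resonances it is automatically compatible with all higher flows. If, in addition, its characteristic polynomial is self-reciprocal, we give the general solution of the determining equation.

## 1. Introduction

The subject of this Letter is the Volterra lattice
$$\dot r_i=r_i(r_{i+1}-r_{i-1}),\qquad i\in\mathbb Z, \tag{1}$$
and the ordinary difference equations preserved by its flow. Svinin [1] found three infinite classes of such constraints and did not examine their compatibility with the higher flows. Larger classes, compatible with the whole hierarchy, were obtained in [2–4]. Hone, Roberts and Vanhaecke [5] integrated a family of arbitrary genus, and Mikhailov [6] recently gave a general construction by truncating powers of the Lax operator. The model for these reductions is Novikov's stationary equation [7], whose solutions are the finite-gap ones (see [8] for the lattice case). There are also constraints of Painlevé type [9,10].

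All these works give sufficient conditions for compatibility. Our goal is a converse, which to our knowledge is new. We assume only compatibility with (1) and a nondegeneracy condition at one constant solution. We do not assume a Lax pair, a higher symmetry, a first integral, or any bound on the order or degree. The three classes of [1] satisfy the condition in every order. Degenerate constraints are not classified here.

Let us fix the setting. A constraint of order $n\ge1$ is an equation
$$h(r_0,\dots,r_n)=0, \tag{2}$$
imposed together with all its shifts. We study it near a constant solution $r_i=c\neq0$ at which $h$ is holomorphic and $\partial_0h\,\partial_nh\ne0$. After rescaling $r$ and $t$ we may take $c=1$.

All $r_i$ are then holomorphic germs in $r_0,\dots,r_{n-1}$. The shift becomes a local automorphism $T$, and equations (1) with $0\le i<n$ become a vector field $D$. The constraint is *compatible* with (1) if it solves the determining equation $\dot h=0$ of [1], that is, if $TD=DT$. It is *algebraic* if $r_n$ is an algebraic function of $r_0,\dots,r_{n-1}$. A *first integral* is a function invariant under both $T$ and $D$. We write $r=r_0$.

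Section 2 states the main theorem. Section 3 describes the finite-dimensional systems that arise and solves the determining equation. Section 4 treats the classes of [1] and shows that two of the hypotheses cannot be omitted. The main proofs are in the Appendix.

## 2. Constraints compatible with Volterra lattice

Following Adler [10], define polynomials $\rho_k$ in the $r_i$ by
$$r\,(Ty+y)(y+T^{-1}y)=\lambda\left(y^2-\tfrac14\right),\qquad y=\sum_{k\ge0}\rho_k\lambda^{-k},\quad\rho_0=\tfrac12. \tag{3}$$
Thus $\rho_1=r$ and $\rho_2=r(r_1+r+r_{-1})$. The flows $D_k$ of the hierarchy, with $D_1=D$, satisfy [10]
$$D_kr=r(T-T^{-1})\rho_k,\qquad D_k\rho_l=D_l\rho_k. \tag{4}$$

The characteristic polynomial of (2) is $\chi(z)=\sum_k\partial_kh(1,\dots,1)z^k$. Among its roots other than $\pm1$, keep one from each reciprocal pair and all the unpaired ones. Call them $z_1,\dots,z_g$, numbered so that $1/z_j$ is a root exactly for $j\le p$. Put
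$$\omega(z)=z-z^{-1},\qquad\omega_j=\omega(z_j),\qquad v_j=z_j+z_j^{-1},\qquad\lambda_j=v_j+2.$$
For $m\in\mathbb Z^g$ write $z^m=\prod z_j^{m_j}$ and $m\cdot\omega=\sum m_j\omega_j$.

We call the constraint *nondegenerate* if the following conditions hold.

* **(N1)** The roots of $\chi$ are simple.
* **(N2)** If $z^m=1$ and $m\cdot\omega=0$, then $m=0$.
* **(N3)** Either $\chi(1)\ne0$, or all constants $c$ near $1$ solve (2) and at least one of the functions $c\,(z_j(c)+2+z_j(c)^{-1})$ has nonzero derivative at $c=1$. Here $z_j(c)$ is the characteristic root at the constant solution $c$.

Consider pairs $(m,\sigma)$ with $m_j\ge0$ for $j>p$ and $\sigma=\pm1$, where $\sigma=-1$ is allowed only if $\chi(-1)=0$. Such a pair is a *resonance* if
$$\omega(\sigma z^m)=m\cdot\omega. \tag{5}$$
The resonance is *trivial* if $m=0$, or if $\sigma=1$ and $\pm m$ is a coordinate vector. If the $z_j$ are algebraically independent, (N2) holds and all resonances are trivial.

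**Theorem 2.1.** *Let a nondegenerate constraint be compatible with (1).*

*(a) Suppose that the constraint is algebraic, or that $z_1,\dots,z_g$ are multiplicatively independent. Then it is finite-gap: for some $G\geq0$ it implies a stationary equation*
$$\rho_{G+1}+\mu_G\rho_G+\dots+\mu_1\rho_1=\mu_0, \tag{6}$$
*where the $\mu_k$ are first integrals, rational in finitely many $r_i$.*

*(b) Suppose that all resonances are trivial. Then the constraint is compatible with every flow $D_k$, and it implies*
$$H:=\rho_{g+1}+\mu_g\rho_g+\dots+\mu_1\rho_1=\mu_0+\varepsilon, \tag{7}$$
*where the $\mu_k$ are holomorphic first integrals, and $\varepsilon$ is holomorphic with $T\varepsilon=-\varepsilon$, $D\varepsilon=0$.*

If (2) can be solved rationally for both end variables, as in [1], then (6) is an identity between rational functions of the initial data. The conclusion is then global.

The proof rests on the following lemma.

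**Lemma 2.1.** *A nondegenerate compatible constraint has formal coordinates $a_1,\dots,a_g,b_1,\dots,b_p$, together with $e$ if $\chi(-1)=0$ and $\delta$ if $\chi(1)=0$, such that $a_jb_j$, $e^2$ and $\delta$ are first integrals and*
$$\begin{aligned}Ta_j&=Z_ja_j,&Tb_j&=Z_j^{-1}b_j,&Te&=-e,\\ Da_j&=\Omega_ja_j,&Db_j&=-\Omega_jb_j,&De&=0.\end{aligned} \tag{8}$$
*Here $Z_j,\Omega_j$ are power series in these integrals, with constant terms $z_j,\omega_j$.*

Its proof uses the simultaneous Poincaré–Dulac normal form (see e.g. [11]). It also borrows two ideas from Whitham's modulation theory [12]: averaging of conservation laws, and conservation of waves.

## 3. Finite-dimensional systems

Regard (7) as a difference equation of order $2g$, with constant parameters $\mu_0,\dots,\mu_g$ and an alternating parameter $\varepsilon$. Near $r_i=1$ it can be solved for its end variables. It therefore defines a map $T$ on the space $\mathcal P$ with coordinates $(r_0,\dots,r_{2g-1},\mu,\varepsilon)$. By (4) it implies $D_kH=0$, so all the flows act on $\mathcal P$.

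Let $[\,\cdot\,]_+$ denote the polynomial part in $\lambda$, and put
$$\begin{gathered}U=\lambda^g+\mu_g\lambda^{g-1}+\dots+\mu_1,\qquad Y=[Uy]_+,\qquad Q=Y+T^{-1}Y,\\ \gamma(\lambda)=rQ\,TQ-\lambda Y^2-2\varepsilon Y.\end{gathered} \tag{9}$$
The next statement is the known conservation of the spectral curve (compare [5,8,10]).

**Lemma 3.1.** *On $\mathcal P$, the polynomial $\gamma$ is invariant under $T$ and all $D_k$.*

Take as base point of $\mathcal P$ the solution $r_i=1$, $\varepsilon=0$, with the unique $\mu=\mu^0$ for which
$$2Y=P(\lambda):=\prod_{j=1}^g(\lambda-\lambda_j).$$
Write $\lambda_z=z+2+z^{-1}$. Linearizing (3) at $r_i=1$ in the direction $r_i'=z^i$ gives $y'=2y/(\lambda-\lambda_z)$. Hence
$$\rho_k'=\varphi_k(\lambda_z),\qquad H'=P(\lambda_z),\qquad Y'=\frac{P(\lambda)-P(\lambda_z)}{\lambda-\lambda_z}, \tag{10}$$
where $\varphi_k$ is monic of degree $k-1$.

Since $P(4)\ne0$, equation (7) with $\varepsilon=0$ has a constant solution $\kappa(\mu)$ near $1$, and $(\kappa,\mu_1,\dots,\mu_g)$ are local coordinates on the space of the $\mu$.

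Now let $\chi$ be self-reciprocal, that is, $p=g$. Let $J$ be the list of the first integrals $\gamma(\lambda_1),\dots,\gamma(\lambda_g)$, extended by $\kappa-1$ if $\chi(1)=0$ and by $\varepsilon^2$ if $\chi(-1)=0$. Impose on $\mathcal P$ the equations
$$\mu_k=\Phi_k(J)\ \ (1\le k\le g),\qquad\kappa=\Phi_0(J)\ \text{ if }\chi(1)\ne0,\qquad\varepsilon=0\ \text{ if }\chi(-1)\ne0. \tag{11}$$
Here the $\Phi_k$ are arbitrary holomorphic germs with $\Phi_0(0)=1$ and $\Phi_k(0)=\mu_k^0$ for $k\ge1$.

**Theorem 3.1.** *Let $\chi$ be self-reciprocal with simple roots and $\chi(0)\ne0$.*

*(a) Equations (7) and (11) define a constraint with characteristic polynomial $\chi$, compatible with all flows $D_k$. Different choices of $\Phi$ give different constraints.*

*(b) If all resonances are trivial, every nondegenerate compatible constraint with characteristic polynomial $\chi$ is obtained in this way.*

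For example, for a very general self-reciprocal $\chi$ of degree $2g$ with $\chi(\pm1)\neq0$, the general solution of the determining equation depends on $g+1$ arbitrary functions of $g$ variables.

## 4. Examples

The three classes of [1] are
$$r_1+\dots+r_N=r_0r_1\cdots r_{N+1}, \tag{12}$$
$$r_0+\dots+r_{2M}=r_0r_2\cdots r_{2M}, \tag{13}$$
$$(r_0+\dots+r_{2M-1})(r_1+\dots+r_{2M})=r_0r_1\cdots r_{2M}. \tag{14}$$
We have written (14) in the form that matches the finite-dimensional system given for it in [1]. We also consider the homogeneous class of [2],
$$r_{N+2}(r_1+\dots+r_N)=r_0(r_2+\dots+r_{N+1}). \tag{15}$$

**Proposition 4.1.** *For all $N,M\ge1$, the constraints (12)–(15) are nondegenerate at each nonzero constant solution.*

*Proof.* Put $p_N=Nz^{N+2}-z^{N+1}+z-N$. Up to constant factors, the characteristic polynomials are, respectively,
$$\frac{p_N}{z-1},\qquad\frac{p_{2M}}{z^2-1},\qquad\frac{p_{2M-1}}{z-1},\qquad p_N.$$
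For $p_1=(z-1)(z^2+1)$, conditions (N1) and (N2) are immediate.

For $N\ge2$, the equation $p_N=0$ says that the Blaschke product $z^{N+1}(Nz-1)/(N-z)$ equals $1$. So the roots are simple and lie on the unit circle. This gives (N1), and (N3) for (12)–(14). For (15), (N3) holds because the roots do not depend on $c$.

No $z_j$ is a root of unity. For $N=2$ this follows from $p_2=(z^2-1)(2z^2-z+2)$. For $N\ge3$, if $z$ is a root of unity with $p_N(z)=0$, then
$$(z^N-1)/N=(z^{N+2}-1)/z$$
is an algebraic integer whose conjugates all have modulus less than $1$. It therefore vanishes, and $z=\pm1$.

By Kronecker's theorem, $z_j$ is not an algebraic integer. Hence $|z_j|>1$ for some non-archimedean absolute value on the splitting field, and for this absolute value $|N|<1$. The Newton polygon of $p_N$ shows that all roots other than $z_j^{\pm1}$ have absolute value $1$. So the $z_j$ are multiplicatively independent, which gives (N2). ∎

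**Example 4.1** (a multiple root). The constraint $r_2-2r_1+r_0=0$ is compatible with (1), its nonconstant solutions being $r_i=(i+a)/(b-2t)$. On them $\rho_k$ is a polynomial in $i$ of degree exactly $k$, so no equation (6) holds. Thus the simplicity of the roots cannot be omitted from Theorem 2.1(a).

**Example 4.2** (a resonance). Let $z+z^{-1}=-1+\sqrt{-1}$. Then $|z|\ne1$ and $\omega(z^4)=4\omega(z)$. The two-soliton solution of (1) (see [13]) with multipliers $z$ and $z^4$ becomes
$$r=\frac{\tau(A/z)\,\tau(z^2A)}{\tau(A)\,\tau(zA)},\qquad\tau(A)=1+A+A^4+\Big(\frac{z-z^4}{z^5-1}\Big)^2A^5,$$
with $TA=zA$ and $DA=\omega(z)A$. Eliminating $A$ near $A=0$ gives a nondegenerate algebraic constraint of order one.

This constraint is not compatible with $D_2$. Otherwise $D_2$, commuting with $T$, would be a constant multiple of $D$, so that $(T-T^{-1})(\rho_2+\mu_1^0\rho_1)=0$. By (10), this equation determines the series $r(A)$ from its linear term. The one-soliton solution $\tau=1+A$ satisfies the same equation: this follows from Theorem 2.1(b) for transcendental $z$, and hence for all $z$. But the two series differ in the coefficient of $A^4$.

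So compatibility with (1) does not always imply compatibility with the higher flows.

## Appendix

### A. Proof of Lemma 2.1

**Normal form.** Let $\mathcal O$ be the ring of formal series in $r_0-1,\dots,r_{n-1}-1$, with maximal ideal $\mathfrak m$, and put $u=r-1$. Decompose each $\mathcal O/\mathfrak m^N$ into joint generalized eigenspaces of $T$ and $D$, and call the pair of eigenvalues the *weight*. The weights on $\mathfrak m/\mathfrak m^2$ are $(z,\omega(z))$ with $\chi(z)=0$.

Write $T=T_s\exp X$, where $T_s$ is the semisimple part. Then $X$ is a derivation that commutes with $D$ and preserves weights. By (N1) it has no linear part.

Let $a_j$ and $b_j$ be the components of $u$ of weights $(z_j^{\pm1},\pm\omega_j)$. Let $e$ be the component of $\log r$ of weight $(-1,0)$. Let $\langle\phi\rangle$ denote the component of $\phi$ of weight $(1,0)$.

Put $s_j=a_jb_j$ for $j\le p$ and, if $\chi(-1)=0$, put $s_-=e^2/2$ and $v_-=-2$. Let $L$ be the set of these indices, and define
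$$\delta=\langle u\rangle-\sum_{l\in L}\frac{v_ls_l}{v_l-2}.$$
If $\chi(1)=0$, also put $s_+=\delta$ and $v_+=2$. The numbers $v_l$ are pairwise distinct.

The shifts of $u$ span $\mathfrak m/\mathfrak m^2$. Hence $a_j,b_j,e,s_+$ (those that are present) are coordinates, and their sum is the linear part of $u$.

Every monomial is a monomial in the $s_l$ times a *reduced* monomial $x^{m,\sigma}$. The latter is the product of $a_j^{m_j}$ for $m_j\ge0$, of $b_j^{-m_j}$ for $m_j<0$, and of $e$ if $\sigma=-1$. Its weight is $(\sigma z^m,m\cdot\omega)$, and by (N2) these weights are distinct. So the elements of weight $(1,0)$ form the ring $\mathcal C=\mathbb C[[s]]$, and the weight spaces are $\mathcal Cx^{m,\sigma}$. It remains to prove that $X$ and $D$ vanish on $\mathcal C$.

Suppose they do not. Let $\mathfrak n$ be the maximal ideal of $\mathcal C$, and let $\nu\ge1$ be the largest integer with $X\mathcal C+D\mathcal C\subset\mathfrak n^\nu$. We write $\equiv$ for congruence modulo $\mathfrak n^{\nu+1}$, and $\phi\approx\psi$ if $X\phi\equiv X\psi$ and $D\phi\equiv D\psi$.

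Constants and elements of $\mathfrak n^2$ are $\approx0$. For $l\in L$ we have $Xs_l,Ds_l\in s_l\mathfrak n$, while $Xs_+$ and $Ds_+$ contain no term linear in $s_+$. So elements of $X\mathcal C+D\mathcal C$ are also $\approx0$. In particular, for $\phi\in\mathcal C$,
$$T^{\pm1}\phi\approx\phi,\qquad(T-1)\phi\equiv(1-T^{-1})\phi\equiv X\phi.$$

**Step 1: conservation laws.** For all $w\in\mathbb C$ outside a countable set, the operator $T-w^{-1}$ is invertible on $\mathcal O$. The equation
$$r=(1-f/w)(1+Tf)$$
then has a unique solution $f\in\mathfrak m$. With $F=(1+f)/(1+w)$ and $\lambda=(1+w)^2/w$, it is the Miura substitution $r=\lambda(1-F)TF$.

Put $E=DF-\lambda F(1-F)(TF-T^{-1}F)$. Equation (1) becomes $TE/TF=E/(1-F)$. The lowest-order part of $E$ is thus annihilated by the linear part of $T-w^{-1}$, so $E=0$. This is equivalent to
$$D\log F=(1-T^{-1})(r+\lambda F). \tag{A.1}$$

In the linear part of $f$, the coordinate with multiplier $z$ has coefficient $w/(wz-1)$. Put $\Delta_l=w^2-v_lw+1$. With sums over $l\in L$, we get
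$$\langle f^2\rangle\approx2\sum\frac{w^2s_l}{\Delta_l},\qquad\langle fTf\rangle\approx\sum\frac{v_lw^2s_l}{\Delta_l},\qquad\langle f\rangle\approx\frac{w\langle u\rangle+\langle fTf\rangle}{w-1}.$$
Consequently
$$\frac{w-1}{w}\langle\log F\rangle\approx\langle u\rangle-\sum s_l+(w+1)\sum\frac{s_l}{\Delta_l},$$
$$\frac{w-1}{w}\langle r+\lambda F\rangle\approx2\langle u\rangle+(w+1)\sum\frac{v_ls_l}{\Delta_l}.$$
Apply $\langle\cdot\rangle$ to (A.1). The functions $1$ and $(w+1)/\Delta_l$ of $w$ are linearly independent, so
$$Ds_l\equiv v_lXs_l\quad(l\in L),\qquad D\delta\equiv2X\delta. \tag{A.2}$$

**Step 2: conservation of waves.** Fix $j\le g$, and write $Ta_j=z_j\exp(\alpha)a_j$ and $Da_j=(\omega_j+\beta)a_j$ with $\alpha,\beta\in\mathfrak n$. Since $T$ and $D$ commute, $D\alpha=(T-1)\beta\equiv X\beta$.

Take the $a_j$-component of
$$Du=(T-T^{-1})u+u(T-T^{-1})u.$$
Up to $\approx$, the contributions to $\beta$ are as follows.

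* The linear term gives $v_j\alpha$.
* The product of the components $\langle u\rangle$ and $a_j$ gives $\omega_j\langle u\rangle$.
* The components along $a_jx$ and $x'$, where $x,x'$ are coordinates with $xx'$ proportional to $s_l$ and $a_jx$ is reduced, give a constant multiple of $s_l$.

We need the last constant only for $l=j\le p$, where $x=a_j$ and $x'=b_j$. The coefficient $q$ of $a_j^2$ in $u$ satisfies $q\,(2\omega_j-\omega(z_j^2))=\omega_j$, so $q=1/(2-v_j)$. The constant is
$$q\,(\omega(z_j^2)-\omega_j)=\omega_j\frac{v_j-1}{2-v_j}.$$
Expressing $\langle u\rangle$ through $\delta$, we obtain
$$\beta-v_j\alpha\approx\omega_j\delta+\frac{\omega_js_j}{v_j-2}+\sum_{l\in L,\ l\ne j}C_ls_l$$
with constants $C_l$. The term with $s_j$ is absent if $j>p$.

Let $\alpha_l$ be the coefficient of $s_l$ in $\alpha$. Then (A.2) and $D\alpha\equiv X\beta$ give
$$\omega_jX\delta+\frac{\omega_j}{v_j-2}Xs_j+\sum_{l\in L,\ l\ne j}C_lXs_l+\sum_l(v_j-v_l)\alpha_lXs_l\equiv0. \tag{A.3}$$
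If $\chi(1)\ne0$, let $\delta_l$ be the coefficient of $s_l$ in $\delta$. Then (A.2) also gives
$$\sum_l(v_l-2)\delta_lXs_l\equiv0. \tag{A.4}$$

These are linear relations with constant coefficients among the $Xs_l$. Say that $s_l$ *occurs* if $Xs_l$ has a nonzero coefficient in at least one of them.

Every $s_j$ with $j\le p$ occurs. Indeed, it occurs in (A.3) unless $\chi(1)\ne0$ and $\delta_j\ne0$, and in that case it occurs in (A.4).

If $\chi(1)=0$, then $s_+$ occurs too. On the curve of constant solutions we have $a=b=e=0$, $\delta=c-1$ and $z_j(c)=z_j\exp\alpha$. The coefficient of $Xs_+$ in (A.3) is therefore
$$\omega_j+(v_j-2)\alpha_+=\frac{v_j-2}{\omega_j}\,\frac{d}{dc}\Big[c\,\big(z_j(c)+2+z_j(c)^{-1}\big)\Big]_{c=1}.$$
By (N3) this is nonzero for some $j$.

**Step 3: nilpotency.** Let $X_0$ and $D_0$ be the derivations of $\mathbb C[s]$ that send $s_l$ to the parts of degree $\nu$ of $Xs_l$ and $Ds_l$. They commute. By (A.2), $D_0s_l=v_lX_0s_l$ for all $l$, so $X_0\ne0$.

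Suppose $s_k$ occurs in a relation $\sum B_lX_0s_l=0$. Apply $\prod_{l\ne k}(D_0-v_lX_0)$ to it. This kills all terms with $l\ne k$, and shows that some power of $X_0$ annihilates $s_k$.

The derivation $D_0+2X_0$ annihilates $s_-$, and its $N$-th power sends $s_l$ to $(v_l+2)^NX_0^Ns_l$. It is therefore locally nilpotent.

A locally nilpotent derivation of a domain of characteristic zero cannot send an element to a nonzero multiple of itself. The reason is that the associated degree is additive on products and is lowered by the derivation. Since $s_j$ divides $X_0s_j$ and $v_j\ne-2$, we get $X_0s_j=0$ for $j\le p$.

If $s_-$ occurs, then $X_0$ itself is locally nilpotent, and $X_0s_-=0$ for the same reason. Whether or not $s_-$ occurs, a relation containing $s_+$ now gives $X_0s_+=0$.

As $X_0\ne0$, only one possibility is left: $s_-$ is present but does not occur, and
$$X_0=\psi\,\partial/\partial s_-,\qquad\psi\ne0,\qquad s_-\mid\psi.$$
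In this case $\nu\ge2$. Moreover, $\delta$ has no term linear in $s_-$: this follows from (A.4) if $\chi(1)\ne0$, and from $\delta=s_+$ otherwise.

**Step 4: the root $-1$.** Let $e\Lambda$, with $\Lambda\in\mathcal C$, be the component of $r$ of weight $(-1,0)$. On $a=b=0$ we have $\log r=\langle\log r\rangle+e$, and so
$$e\Lambda=(1+\langle u\rangle)\tanh e,\qquad\langle u\rangle=\delta+s_-/2.$$
Hence, modulo $\mathfrak n^2$, $\Lambda$ equals $1-s_-/6$ plus a linear form in the other $s_l$.

The equation $D\log r=(T-T^{-1})r$ gives $De=-2\sinh(X)(e\Lambda)$. Since $\nu\geq2$, we have $X^3(e\Lambda)\in e\,\mathfrak n^{3\nu-3}\subset e\,\mathfrak n^{\nu+1}$. Therefore, modulo $\mathfrak n^{\nu+2}$,
$$(D+2X)s_-=-2(\Lambda-1)Xs_--4s_-X\Lambda=\ell\psi,$$
where $\ell$ is $s_-$ plus a linear form in the other $s_l$.

Thus $D+2X$ maps every $s_l$ into $\mathfrak n^{\nu+1}$. Its part of this degree is
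$$\ell\psi\,\frac{\partial}{\partial s_-}+\sum_{l\ne-}\eta_l\frac{\partial}{\partial s_l}$$
for some polynomials $\eta_l$, and it commutes with $X_0$. The vanishing of the commutator means that
$$\frac{\partial\eta_l}{\partial s_-}=0,\qquad\psi^2=\sum_{l\ne-}\eta_l\frac{\partial\psi}{\partial s_l}.$$
Let $d\ge1$ be the degree of $\psi$ in $s_-$. The left side of the last equation has degree $2d$ in $s_-$, and the right side has degree at most $d$. This contradiction proves the lemma. ∎

### B. Proof of Lemma 3.1

Put $\hat y=y+T^{-1}y$. Subtracting from (3) its shift by $T^{-1}$ and dividing by $\hat y$ gives
$$rT\hat y-T^{-1}(r\hat y)=\lambda(y-T^{-1}y).$$
Multiply by $U$, take the polynomial part, and then multiply by $Q$. For any $T$-invariant $\mu$ and any $\varepsilon$ with $T\varepsilon=-\varepsilon$, the result is
$$(1-T^{-1})\gamma=(V-T^{-1}V)\,Q,\qquad V=H-\mu_0-\varepsilon. \tag{B.1}$$
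On $\mathcal P$ we have $V=0$, so $T\gamma=\gamma$.

Define the $T$-invariant series $\Xi=\lambda^g+\cdots$ by $-\lambda\Xi^2/4=\gamma-\varepsilon^2/\lambda$. Then $(Y+\varepsilon/\lambda)/\Xi$ solves (3), so $Y+\varepsilon/\lambda=\Xi y$. It follows that $\Xi=U+O(\lambda^{-1})$. By (4),
$$(D_k\Xi)\,y=D_kY-\Xi D_ky=D_kY-\sum_i\frac{\partial\rho_k}{\partial r_i}\,r_i\,(T^{i+1}-T^{i-1})Y.$$
The right side is a polynomial in $\lambda$ and the left side is $O(\lambda^{-1})$. Hence $D_k\Xi=0$, and so $D_k\gamma=0$. ∎

### C. Proof of Theorem 2.1

By Lemma 2.1 the operator $\mathcal L=D-r(T-T^{-1})$ is $\mathcal C$-linear, and by (4) it annihilates every $\rho_k$. To lowest order it multiplies $x^{m,\sigma}$ by $m\cdot\omega-\omega(\sigma z^m)$. Call a reduced monomial *resonant* if this number vanishes, that is, if (5) holds.

**Part (a).** List the resonant monomials as $x_1,x_2,\dots$, with degrees $N_1\le N_2\le\cdots$. We first show that they are sparse.

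Let $\Gamma$ be the group generated by $-1$ and the $z_j$. There are finitely many absolute values on $\mathbb Q(z_1,\dots,z_g)$ such that the map
$$\operatorname{Log}:\zeta\mapsto(\log|\zeta|_\iota)_\iota$$
has finite kernel and discrete image on $\Gamma$. To obtain them, take the divisorial valuations, on a normal projective model of the field, that are nontrivial on $\Gamma$. Their common kernel in $\Gamma$ consists of $S$-units of a number field. Add extensions of the absolute values in $S$, and apply Dirichlet's unit theorem.

For a resonance of degree at most $N$, put $\zeta=\sigma z^m$. By (5), $|\zeta-\zeta^{-1}|_\iota=O(N)$ for each $\iota$, so $\|\operatorname{Log}\zeta\|=O(\log N)$. There are $O(\log^gN)$ such $\zeta$. Each determines the weight $(\zeta,\omega(\zeta))$, and hence the monomial. Thus either the list is finite, or $N_G$ grows faster than any power of $G$. If the $z_j$ are multiplicatively independent, then $\|\operatorname{Log}\zeta\|$ is bounded below by a positive multiple of $|m|$, and the list is finite.

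Let $\Pi$ be the $\mathcal C$-linear projection onto the resonant monomials. The operator $\mathcal K=(1-\Pi)\mathcal L+\Pi$ is invertible on each $\mathfrak m^N/\mathfrak m^{N+1}$, and $\mathcal K\rho_k=\Pi\rho_k$. Therefore
$$\rho_k=\sum_qc_{kq}\,\mathcal K^{-1}x_q,\qquad c_{kq}\in\mathcal C,\qquad\mathcal K^{-1}x_q\in\mathfrak m^{N_q}. \tag{C.1}$$

Consider the matrix whose rows are $D^l\boldsymbol\rho$ and $D^lT^{-1}\boldsymbol\rho$ for $0\le l\le G$, where $\boldsymbol\rho=(\rho_0,\dots,\rho_G)$. Let $W$ be any minor of size $G+1$. By (C.1) and the Cauchy–Binet formula, $W=0$ if there are at most $G$ resonant monomials, and $W\in\mathfrak m^{N_{G+1}}$ otherwise.

If the constraint is algebraic, we claim that $W=0$ for large $G$ in the second case too. The argument is a Liouville-type inequality. Equations (3) and (4) give
$$\lambda\big(y^2-\tfrac14\big)=\hat y\,(r\hat y+Dy),\qquad\lambda\big((T^{-1}y)^2-\tfrac14\big)=\hat y\,(r_{-1}\hat y-DT^{-1}y).$$
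By induction, $\rho_k$ and $T^{-1}\rho_k$ are differential polynomials in $r,r_{-1}$ of degree $k$, where each of $r$, $r_{-1}$ and $D$ counts as one.

The field $K=\mathbb C(r_{-1},\dots,r_n)$ is $D$-stable and finite over $\mathbb C(r_0,\dots,r_{n-1})$. Inverting one element of $\mathbb C[r_{-1},\dots,r_n]$ gives a finitely generated $D$-stable algebra. In its generators, $W$ has degree $d=O(G^2)$.

Choose a fixed nonzero $B\in\mathbb C[r_0,\dots,r_{n-1}]$ whose products with these generators are integral over that polynomial ring. If $W\ne0$, the norm of $B^dW$ is a nonzero polynomial of degree $O(d)$. The quotient of this norm by $B^dW$ is integral, so it has nonnegative $\mathfrak m$-adic order. Hence $W$ has order $O(G^2)$. For large $G$ this contradicts $W\in\mathfrak m^{N_{G+1}}$.

So, under either hypothesis of (a), the matrix has rank at most $G$ over the fraction field of $\mathcal O$ for some $G$. The spans of its rows with $l\le0,\ l\le1,\dots,\ l\le G$ have dimensions between $1$ and $G$. Two consecutive spans therefore coincide, and that span is $D$-stable. Since
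$$T^{i+1}\boldsymbol\rho=T^{i-1}\boldsymbol\rho+r_i^{-1}DT^i\boldsymbol\rho,$$
it contains $T^i\boldsymbol\rho$ for all $i\in\mathbb Z$.

The columns $(T^i\rho_k)_{i\in\mathbb Z}$ are thus linearly dependent. Take the first column that depends on the preceding ones. This gives a relation (6) with unique coefficients, which are rational in the $r_i$ by Cramer's rule. Applying $T$ and using uniqueness gives $T\mu_k=\mu_k$. Applying $D$ and using $\mathcal L\rho_k=0$ gives $D\mu_k=0$.

**Part (b).** Now the resonant monomials are $1,e,a_j,b_j$. The matrix $(\varphi_k(\lambda_j))_{j,k\le g}$ is invertible. By (10) we can therefore choose $\mu_1,\dots,\mu_g\in\mathcal C$, with constant terms $\mu_k^0$, so that $H$ has no component along any $a_j$. Let $\mu_0$ and $\varepsilon$ be the components of $H$ along $1$ and $e$.

Then $V=H-\mu_0-\varepsilon$ satisfies $\mathcal LV=0$. If $V\ne0$, its lowest-order part has the form $\sum_{j\le p}\theta_j(s)b_j$.

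By (10), $Y(\lambda_j)$ lies in $\mathfrak m$ and has linear part $P'(\lambda_j)(a_j+b_j)$, up to terms in $e$ and $s_+$. Set $\lambda=\lambda_j$ in (B.1) and apply $\langle\cdot\rangle$. The left side vanishes because $T$ is trivial on $\mathcal C$. In lowest order the right side is $-\omega_jP'(\lambda_j)\theta_js_j$. Hence all $\theta_j$ vanish. So $V=0$, which is (7).

The equations $T^iV=0$ for $0\le i\le g+1$ form a linear system for $\mu_0,\varepsilon,\mu_1,\dots,\mu_g$ with holomorphic coefficients. On $b=0$, the part of degree $g$ of its determinant is, up to sign,
$$\operatorname{Vandermonde}(1,-1,z_1,\dots,z_g)\cdot\det(\varphi_k(\lambda_j))\cdot a_1\cdots a_g\ne0. \tag{C.2}$$
So the formal series $\mu_k$ and $\varepsilon$ are quotients of convergent series, and therefore converge.

It remains to treat the higher flows. The polynomial $\gamma(\lambda_j)$ is a quadratic form in $\varepsilon$ and the shifts of $Y(\lambda_j)$. Substituting the linear parts found above gives
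$$\gamma(\lambda_j)=P'(\lambda_j)^2\lambda_j(\lambda_j-4)\,s_j+\text{const}\cdot s_-\pmod{\mathfrak n^2},\qquad j\le p. \tag{C.3}$$

Let $R_j=a_j\partial_{a_j}-b_j\partial_{b_j}$, with the second term omitted for $j>p$. By (8), every $R=\sum c_jR_j$ with $c_j\in\mathcal C$ commutes with $T$ and $D$. Fix $k$, and choose the $c_j$ so that
$$\xi=R\log r-(T-T^{-1})\rho_k$$
has no component along any $a_j$. It has none along $1$ or $e$ either. Both of its terms solve the linearized equation $D\xi=(T-T^{-1})(r\xi)$. So if $\xi\ne0$, its lowest-order part again has the form $\sum_{j\le p}\theta_j(s)b_j$.

Now $R$ annihilates $\mu$, $\varepsilon$ and $\gamma(\lambda_j)\in\mathcal C$, and $D_k$ annihilates them by Lemma 3.1. Hence the variation of $\gamma(\lambda_j)$ in the direction $r_i'=T^i(r\xi)$ is zero. By the computation giving (C.3), the lowest-order component of weight $(1,0)$ of this variation is
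$$P'(\lambda_j)^2\lambda_j(\lambda_j-4)\,\theta_js_j.$$
So all $\theta_j$ vanish and $\xi=0$. Thus $D_kr_i=Rr_i$ for all $i$, and $D_kh=0$ on the constraint. ∎

### D. Proof of Theorem 3.1

**Part (a).** The functions $\gamma(\lambda_j)$ and $\varepsilon^2$ have zero differential at the base point of $\mathcal P$. So (11) defines a smooth germ of dimension $n=\deg\chi$. By Lemma 3.1 it is invariant under $T$ and all $D_k$.

By (10), the eigenvalues of $T$ on its tangent space are the roots of $\chi$. The differential of $r$ is nonzero on each eigenvector. For $z_j^{\pm1}$ this is because the parameters do not vary. For $\pm1$ it follows from linearizing (7), because $\kappa$ or $\varepsilon$ does vary. By the Vandermonde determinant, $r_0,\dots,r_{n-1}$ are coordinates on the germ, and expressing $r_n$ through them gives the constraint.

The argument leading to (C.2) recovers $\mu$ and $\varepsilon$ from the constraint. The entries of $J$ are independent on it, by the computation of leading terms in part (b) below. Hence the constraint determines $\Phi$.

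**Part (b).** By Theorem 2.1(b), the constraint embeds holomorphically in $\mathcal P$, with $\varepsilon=0$ if $\chi(-1)\ne0$. The entries of $J$ lie in $\mathcal C$.

By (10), $\varepsilon$ has linear part $P(0)e$, where $P(0)\neq0$. If $\chi(1)=0$, then $\kappa-1$ has linear part $s_+$. Together with (C.3), this shows that $J$ is a system of formal coordinates on $\mathcal C$. So (11) holds with formal series $\Phi_k$.

To see that they converge, restrict to the linear subspace on which the linear parts of $a_j$ and $b_j$ agree for all $j$. There the leading forms of the entries of $J$ have no common nontrivial zero, so $J$ is a finite map germ between spaces of equal dimension. The holomorphic germs on the subspace thus form a free $\mathbb C\{J\}$-module with a basis containing $1$, and the same basis serves after completion. Since $\Phi_k(J)$ is holomorphic, uniqueness of its expansion in this basis shows that $\Phi_k$ converges.

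The constraint is therefore contained in the germ (11). Both are smooth of dimension $n$, so they coincide. ∎
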